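\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ot}{\widetilde O}

\begin{document}
\title{The minimum number of $n$-sums in an abelian group of order $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a sequence of $n+k$ elements of an abelian group of order $n$ which
takes exactly $t$ values and in which no $n$ terms add up to zero. Xia and Gao
proved Hamidoune's conjecture that it has at least $k+t-1$ distinct $n$-term
sums. We determine the best possible bound for all but finitely many pairs
$(k,t)$ with $k\ge3$. It is $k+1+\lfloor (t-1)^2/4\rfloor$ for $t\le 2k+2$. For
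larger $t$ it is $(k+1)\lceil t/2\rceil$, except for at most three explicit
values of $t$, where it is smaller by one.
\end{abstract}

\section{Introduction}

For a sequence $S$ over an abelian group $G$ of order $n$, write $\Sigma_n(S)$
for the set of sums of its $n$-term subsequences. Put $|S|=n+k$, and let $t$ be
the number of values taken by $S$. By the Erd\H os--Ginzburg--Ziv theorem,
$0\in\Sigma_n(S)$ when $k\ge n-1$. If $0\notin\Sigma_n(S)$, then
$|\Sigma_n(S)|\ge k+1$ by a theorem of Bollob\'as and Leader \cite{BL}. Xia and
Gao \cite{XG} raised this to $k+t-1$, as conjectured by Hamidoune \cite{Ham}.
Their theorem was extended to sums of other lengths in \cite{GGX} and proved
again in \cite{WCP}. As far as we know, $k+t-1$ has remained the best general
bound in terms of $k$ and $t$. We find the optimal one. Define
\[
F(k,t)=\begin{cases}
k+1+\lfloor (t-1)^2/4\rfloor & \text{if } t\le 2k+2,\\
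(k+1)\lceil t/2\rceil-\varepsilon & \text{if } t\ge 2k+3.
\end{cases}
\]
Here $\varepsilon=1$ if $t=2k+3$, or if $t\in\{2k+4,2k+5\}$ and
$\lceil t/2\rceil$ is a power of $2$. Otherwise $\varepsilon=0$.

\begin{thm}\label{main}
There is an absolute constant $t_0$ with the following property. Let $S$ be a
sequence of length $n+k$, where $k\ge3$, over an abelian group $G$ of order $n$,
and let $t=|\supp(S)|$. If $t\ge t_0$ or $k\ge t^2/2$, then either

(1) $0\in\Sigma_n(S)$, or

(2) $|\Sigma_n(S)|\ge F(k,t)$.

\noindent Conversely, for all $k\ge3$ and $t\ge2$ there are such $G$ and $S$ with
$0\notin\Sigma_n(S)$ and $|\Sigma_n(S)|\le F(k,t)$.
\end{thm}

For $k\ge 3$ we have $F(k,t)>k+t-1$ as soon as $t\ge5$. We do not compute $t_0$,
and we leave open the finitely many pairs with $t<t_0$ and $k<t^2/2$. For $k=1$
one always has $|\Sigma_n(S)|=t$. For $k=2$ the answer has a different shape.

\begin{thm}\label{two}
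Let $k=2$ and let $t$ be sufficiently large. If $0\notin\Sigma_n(S)$, then
$|\Sigma_n(S)|\ge 4t/3-1$. The bound is attained when $t/3$ is a power of $2$.
\end{thm}

Both branches of $F$ have analogues elsewhere. The quantity $(k+1)t/2$ is
Olson's bound \cite{Ol} for $k$-fold sums with unlimited repetition. The quantity
$t^2/4$ governs aperiodic sets of subset sums \cite{DGMS,Gri,BGGH}. In groups of
prime order, sums of $k$ distinct elements are controlled by the Dias da
Silva--Hamidoune theorem \cite{DH}. For zero-sum free sets there are recent
quadratic bounds in \cite{Liu,HZ}. In our problem the group is arbitrary,
$\Sigma_n(S)$ may be periodic, and $\supp(S)$ need not be zero-sum free.

\section{Notations and preliminaries}

Groups are abelian, intervals consist of integers, and logarithms are to base
$2$. Sequences are unordered and written multiplicatively: $U\mid T$ means that
$U$ is a subsequence of $T$, and $TU^{-1}$ consists of the remaining terms. A set
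is viewed as a sequence without repetition. We write $\sigma(T)$ for the sum of
$T$ and put
\[
\Sigma_j(T)=\{\sigma(U):U\mid T,\ |U|=j\},\qquad
B_j(T)=\bigcup_{i=0}^j\Sigma_i(T),\qquad B(T)=B_{|T|}(T).
\]
For a set $D$, the $l$-fold sumset is $lD$. Call $T$ \emph{$k$-admissible} if
$\sigma(T)\notin B_k(T)$. Call $T$ \emph{$s$-robust} if deleting at most $s$
terms never changes the subgroup that it generates.

We start from the same reduction as \cite{XG}.

\begin{lemma}\label{red}
Let $|G|=n$, $|S|=n+k$ and $0\notin\Sigma_n(S)$. There is a $k$-admissible
sequence $T$ over $G\setminus\{0\}$ with $|\supp(T)|=|\supp(S)|-1$ and
$|B_k(T)|=|\Sigma_n(S)|$.
\end{lemma}

\begin{proof}
Translate $S$ so that $S=0^\mu T$, where $\mu<n$ is the largest multiplicity.
A result of Gao (\cite{Gao}, see \cite[Lemma 2.3]{XG}) says that then
$\Sigma_n(S)=\bigcup_{j\ge n-\mu}\Sigma_j(T)$. This set is $\sigma(T)-B_k(T)$.
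\end{proof}

Kneser's theorem (see \cite{Na}) states that
$|X_1+\dots+X_l|\ge\sum|X_i+H|-(l-1)|H|$, where $H$ is the stabilizer of the
sumset. In particular, if $0\in D$ and $lD\ne\langle D\rangle$, then
\begin{equation}\label{kn}
|lD|\ge l|D|/2 .
\end{equation}
We quote four more results.

\begin{lemma}[Grynkiewicz \cite{Gr}]\label{pol}
Let $X,A$ be finite sets with at least $r$ elements each, and let $\nu(y)$ count
the representations of $y$ in $X+A$. Either
$\sum_y\min(r,\nu(y))\ge r|X|+r|A|-2r^2+1$, or there are $X''\subset X$ and
$A''\subset A$ with $|X\setminus X''|+|A\setminus A''|<r$ and
$X''+A''=\{y:\nu(y)\ge r\}$.
\end{lemma}

\begin{lemma}[Tao and Vu {\cite[Theorem 1.21, $d=2$]{TV}}]\label{tv}
There is an absolute integer $C\ge1$ with the following property. If $D$ is a
finite nonempty set and $C|jD|\le j^2|D|$, then
$x+Q\subset jD\subset x'+CQ$ for some $x,x'$ and some $Q=H+[-L,L]g$, where $H$
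is a finite subgroup, $L\ge0$ and $|Q|=(2L+1)|H|$.
\end{lemma}

\begin{lemma}[Lev \cite{Lev}]\label{lev}
Let $V$ be a zero-sum free sequence of length $k$ with $|B(V)|<2k$. Then
$V=(x_1g)\cdots(x_kg)$ with positive integers $x_i$, and $B(V)=[0,s]g$, where
$s=\sum x_i<\ord(g)$.
\end{lemma}

\begin{lemma}[Girard, Griffiths and Hamidoune \cite{GGH}]\label{ggh}
Let $A$ be a finite set with $|A|\ge5$, and let $2\le j\le|A|-2$. Then
$|\Sigma_j(A)|\ge|A|$, unless $j\in\{2,|A|-2\}$ and $A$ is a coset of an
elementary $2$-group. Moreover $|\Sigma_j(A)|>|A|$, unless $A$ is a coset, or
$j\in\{2,|A|-2\}$ and $A$ is a coset of an elementary $2$-group with one element
removed.
\end{lemma}

Trivially $|\Sigma_2(A)|\ge|A|-1$. Fixing some repeated terms, we deduce that
every sequence $W$ with at least five values satisfies
\begin{equation}\label{seq}
|\Sigma_j(W)|\ge|\supp(W)|-1\qquad(1\le j<|W|).
\end{equation}

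\begin{lemma}\label{dense}
Let $A$ be a subset of a finite group $H$ with $|A|>\frac34|H|$. If
$y\in H\setminus\Sigma_2(A)$, then $H$ is an elementary $2$-group and $y=0$.
\end{lemma}

\begin{proof}
Every $a\in A\cap(y-A)$ satisfies $2a=y$, and this set is more than half of $H$.
\end{proof}

\begin{lemma}\label{grow}
Let $T$ be $k$-admissible, and let $U\mid T$ satisfy $B(U)=B_j(U)$ with
$0\le j\le k$. If $B(U)$ is a union of cosets of a subgroup $H$, then
$|B_i(T)|\ge|B(U)|+(i-j)|H|$ for $i\in[j,k+1]$.
\end{lemma}

\begin{proof}
If $B(U)$ were invariant under all terms of $TU^{-1}$, then
$B(T)=B(U)\subset B_k(T)$, which is false. So some such term $x$ gives
$|B(Ux)|\ge|B(U)|+|H|$, and $B(Ux)=B_{j+1}(Ux)$. Now iterate.
\end{proof}

\begin{lemma}\label{rob}
Let $t\ge2$, and let $R$ be a finite set such that $|B(U)|\le t^2$ for all
$U\subset R$ with $|U|\le3\log t$. Then $R$ can be made $s$-robust by deleting at
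most $2s\log t$ elements.
\end{lemma}

\begin{proof}
As long as possible, delete at most $s$ elements so that the generated subgroup
shrinks. In each round, mark a deleted element outside the new subgroup. After
$v$ rounds the marked elements have $2^v$ distinct subset sums, so $v\le2\log t$.
\end{proof}

The next proof is the averaging argument of Erd\H os and Heilbronn \cite{EH}.

\begin{lemma}\label{eh}
Let $t\ge2$, and let $R$ be a $(20l\log t)$-robust sequence generating a finite
group $K$. Suppose that $|B(U)|\le t^2$ for all $U\mid R$ with
$|U|\le20l\log t$. Then for one such $U$, either $B(U)=K$, or the set
$D=\{0\}\cup\supp(RU^{-1})$ satisfies $lD\ne K$ and $|lD|\le2|B(U)|$. If
$l(|\supp(R)|-20l\log t)\ge2|K|$, then the first alternative holds.
\end{lemma}

\begin{proof}
Start with $U$ empty. Let $Y$ be the smaller of $B(U)$ and $K\setminus B(U)$, and
put $\lambda(x)=|(Y+x)\setminus Y|=|B(Ux)|-|B(U)|$. While some unused term $x$
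has $\lambda(x)>|Y|/(3l)$, append it to $U$. In $3l$ steps $|B(U)|$ at least
doubles, until it exceeds $|K|/2$. After that, $3l$ steps at least halve its
complement. So we stop within $18l\log t$ steps.

Suppose that $Y\neq\emptyset$ at the end. As $\lambda$ is subadditive,
$|Y\cap(Y+z)|\ge2|Y|/3$ for all $z\in lD$. Since $\sum_z|Y\cap(Y+z)|=|Y|^2$, we
get $|lD|\le3|Y|/2<|K|$. The last assertion follows from \eqref{kn}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the examples. It suffices to find a $k$-admissible sequence $T$
over $\Z\times H$, with $H$ finite, which takes $t-1$ values, all nonzero, and
has $|B_k(T)|\le F(k,t)$. Indeed, after reducing $\Z$ modulo a large integer, the
sequence $S=0^{n+k-|T|}T$ has $\Sigma_n(S)=\sigma(T)-B_k(T)$.

For $t\le2k+2$, put $p=\lfloor t/2\rfloor$. Let $T$ consist of the nonzero
integers in $[p+1-t,p]$ and very many further copies of $1$. Then
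$B_k(T)\subset[-\binom{t-p}2,k+\binom p2]$, an interval with $F(k,t)$ elements.

For $t\ge2k+3$, let $|H|=\lceil t/2\rceil$, and take $H$ to be an elementary
$2$-group if possible. Choose $A_1\subset\{1\}\times H$ of size
$\lfloor t/2\rfloor>k$. Let $T$ consist of $A_1$ and the nonzero elements of
$\{0\}\times H$. Then $T$ is $k$-admissible and
$|B_k(T)|\le k|H|+|\Sigma_k(A_1)|$. If $\varepsilon=1$, then either
$|A_1|=k+1<|H|$, or $|A_1|=k+2$ and $H$ is an elementary $2$-group. In both cases
$|\Sigma_k(A_1)|<|H|$. Thus $|B_k(T)|\le F(k,t)$.

\medskip
For the lower bound we use Lemma \ref{red}. Let $T$ be $k$-admissible over
$G\setminus\{0\}$, let $A=\supp(T)\cup\{0\}$ have $t$ elements, and suppose for a
contradiction that
\[
N:=|B_k(T)|<F:=F(k,t).
\]

\subsection{The case $k\ge t^2/2$}

Put $q=\lfloor(t-1)^2/4\rfloor$. Then $N\le k+q<2k$ and $k\ge\max(2q,q+t-1)$.
A shortest subsequence with sum $\sigma(T)$ is zero-sum free and has more than
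$k$ terms. Apply Lemma \ref{lev} to a sequence $V$ of $k$ of them. From
$s+1\le k+q$ we get $\sum(x_i-1)\le q-1$. So all $x_i\le q$, more than $q$ of
them equal $1$, and $B(Vg^{-1})=[0,s-1]g$.

Let $y\in\supp(T)\setminus\supp(V)$. The sets $[0,s-1]g$ and $y+[0,s-1]g$ lie in
$B_k(T)$, so they meet, and $y=ag$ with $|a|<s$. Hence $T$ is a sequence over
$\langle g\rangle$, and $B_k(T)\ne\langle g\rangle$. So every interval $J$ with
$Jg\subset B_k(T)$ has $|J|\le N$. In particular $s+|a|\le N$, and $|a|\le q$.

Thus the values of $T$ are represented by $t-1$ nonzero integers in $[-q,q]$. Say
$p$ of them are positive. Take $k$ positive terms which include $q$ ones and all
positive values. Their subsums cover $[0,k+\binom p2]$. The subsums of $q$ ones
and the negative values cover $[-\binom{t-p}2,0]$. Hence
$N\ge k+1+\binom p2+\binom{t-p}2\ge F$, a contradiction.

\medskip
From now on $t$ is large. Asymptotic notation refers to $t\to\infty$ and is
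uniform in $k$, $G$ and $T$. Note that $F\le(k+1)(t+1)/2$.

\subsection{The case $k\le t^{1/20}$}\label{small}

Up to the end of Claim \ref{step} we also allow $k=2$, and we use only
$N\le(k+1)(t+1)/2$. Let $S^*=0^\mu T$, where $\mu>k$ and
$|S^*|\equiv k\pmod{|G|}$. Then
\[
|\Sigma_k(S^*)|=N,\qquad \sigma(S^*)\notin\Sigma_k(S^*),\qquad
|\Sigma_j(A)|\le N\quad(j\le k).
\]
These facts are preserved when $S^*$ and its support $A$ are translated.

Put $r=\lceil\sqrt t\rceil$ and $\eta=t^{2/3}$, so that $k^2\eta=o(t)$. There is
$A'\subset A$ with $|A'|\ge t-\eta$ such that
\begin{itemize}
\item[$(*)$] every coset of size at most $t^2$ which misses at most $r$ elements
of $A'$ contains $A'$.
\end{itemize}
To find it, intersect repeatedly with cosets violating $(*)$. After the first
step $\langle A'-A'\rangle$ has order at most $t^2$, and each further step at
least halves this order. Put $K=\langle A'-A'\rangle$, and translate so that
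$A'\subset K$.

Let $X_1=A'$. Let $X_{j+1}$ be the set of elements with more than $2k$
representations $x+a$, where $x\in X_j$ and $a\in A'$. For $j=1$ we count only
those with $x\ne a$. By induction on $j\in[2,k]$,
\begin{itemize}
\item[$(**)$] each element of $X_j$ is a sum of $j$ distinct elements of $A'$
which avoid any $k-j$ prescribed elements.
\end{itemize}
Consequently $|X_j+A'|\le N+t\le2kt$ for $j<k$.

\begin{claim}\label{step}
For each $j\in[1,k-1]$, one of the following holds.
\begin{itemize}
\item[(a)] $|X_{j+1}|\ge|X_j|+2t/3-O(\eta)$.
\item[(b)] Two cosets of a subgroup $H$ contain all but at most $r$ elements of
$A'$, and $|X_{j+1}|\ge|X_j|+|H|-O(\eta)\ge|X_j|+t/2-O(\eta)$.
\item[(c)] Either $j\ge2$ and $X_{j+1}=K$, or $j=1$ and $|X_2|\ge|K|-O(\eta)$.
\end{itemize}
\end{claim}

Inductively $|X_j|\ge r$, so Lemma \ref{pol} applies to $X_j$ and $A'$. Its first
alternative gives
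\[
r|X_{j+1}|+2k\cdot2kt+t\ge r|X_j|+r|A'|-2r^2,
\]
and hence (a). In the second, $X_{j+1}$ contains $X''+A''$, apart from at most
$t/(r-2k)$ elements when $j=1$. Let $H\le K$ be the stabilizer of $X''+A''$, and
let $A''$ meet $c$ cosets of $H$. Kneser's theorem gives
$|X_{j+1}|\ge|X_j|+(c-1)|H|-O(\eta)$. This yields (a) if $c\ge3$ and (b) if
$c=2$. If $c=1$, then $H=K$ by $(*)$, which yields (c). The claim follows.

\medskip
{\bf Case 1.} \emph{$X_i\ne K$ for all $i\in[3,k]$.}

Then (c) never occurs, because for $j=1$ it would give $X_3=K$. Since
$|X_k|\le N$, the first step is of type (b), with $h:=|H|=t/2+O(k\eta)$.
Translate within $K$ so that the two cosets are $H$ and $g+H$. Each contains
$h-o(h)$ elements of $A'$.

If $g+H$ had order at most $k+1$, then $(*)$ would give $|K|\le(k+1)t/2+o(t)$.
But $|X_{k-1}|+|A'|\ge(k+2)t/2-o(t)$, so we would have $X_k=K$. Hence the order
is at least $k+2$.

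We have $[0,k]g+H\subset\Sigma_k(A')$. Indeed, after $k-3$ summands are fixed, a
given element has $(1-o(1))h^2$ completions by three summands from the
appropriate cosets, and only $O(kh)$ of them involve a repetition. If
$A\subset H\cup(g+H)$, then $N\ge(k+1)h\ge(k+1)\lceil t/2\rceil\ge F$. Otherwise
take $x\in A$ outside the two cosets. One of the cosets $x+ag+H$ with
$a\in[0,k-1]$ lies outside $[0,k]g+H$, and it contains $h-o(h)$ elements of
$\Sigma_k(A)$. So $N\ge(k+2-o(1))h>F$. Both conclusions are contradictions.

\medskip
{\bf Case 2.} \emph{$X_i=K$ for some $i\in[3,k]$.}

Take $i$ minimal. Let $W$ consist of the terms of $S^*$ outside $K$, and let
$\overline W$ be its image in $G/K$. Pad subsequences of $W$ with elements of
$A'$ and use $(**)$. We see that $\Sigma_k(S^*)$ contains every coset in
$B_{k-i}(\overline W)$, and at least $|X_{i-1}|$ elements of every coset in
$B_{k-i+1}(\overline W)$. So $\overline W$ is $(k-i)$-admissible, and Lemma
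\ref{grow} gives
\[
N\ge(k-i+2)|X_{i-1}|.
\]
If the first step is not of type (c), then $|X_{i-1}|\ge(1-o(1))it/2$. Thus
$N\ge(1-o(1))kt>F$. Otherwise $i=3$ and $N\ge(k-1)(|K|-O(\eta))$. This forces
$k=3$ and $|K|=(1+o(1))t$.

In that case every coset in $B_2(\overline W)$ contains at least $|A'|-2$
elements of $\Sigma_3(S^*)$. So $|B_2(\overline W)|=2$. Hence the terms $g$ of
$W$ lie in one coset, and $2g\in K$ unless $|W|=1$. As $\sigma(S^*)\notin K$, we
get $\sigma(S^*)-g\in K$ for every term $g$ of $W$. This element is not a sum of
two terms of $S^*$ lying in $K$. By Lemma \ref{dense}, $K$ is an elementary
$2$-group, $\sigma(S^*)=g$, and no term in $K$ is repeated. Therefore
$S^*=g^\mu A_K$ for a set $A_K\subset K$, and $N\ge2|K|-1$.

Since $3g\in\Sigma_3(S^*)$, we have $2g\neq0$, so $\ord(g)=4$. Moreover
\[
(\mu-1)g+\sigma(A_K)=0,\qquad \mu+|A_K|\equiv3\pmod4 .
\]
So $\mu$ is odd and $|A_K|$ is even. If $A_K=K$, these relations give $2g=0$. If
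$|A_K|=|K|-2$, they give $\sigma(A_K)=0$, which is also false. Hence
$t\le|K|-3$ and $N\ge2t+5>F$, a contradiction.

\subsection{The case $k>t^{1/20}$: passing to $\Z\times H$}

Put $m=\min(k,\lfloor t/2\rfloor)$, and write $\Ot(y)$ for
$O(y(\log t)^{O(1)})$. We have $F\le k+mt/2+O(t)$. Therefore
\begin{equation}\label{short}
|B_k(U)|\le(\tfrac12+o(1))mt\qquad\text{for all $U\mid T$ with $|U|\le2t$}.
\end{equation}
This is immediate if $k\le2t$, and follows from Lemma \ref{grow} otherwise. It
supplies the hypothesis $|B(U)|\le t^2$ whenever Lemmas \ref{rob} and \ref{eh}
are applied below to subsets of $\supp(T)$.

\begin{claim}\label{sub}
A subgroup of order $\Ot(t)$ contains at most $(\frac12+o(1))t$ elements of $A$.
\end{claim}

Suppose that it contains $t'\ge t/2$ of them. Apply Lemmas \ref{rob} and
\ref{eh} with a sufficiently large $l=\Ot(1)$. We obtain $U\mid T$ with
$|U|=\Ot(1)$ such that $B(U)$ is a subgroup of order at least $t'-\Ot(1)$. By
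Lemma \ref{grow}, $(k-\Ot(1))(t'-\Ot(1))\le N$, and the claim follows.

\medskip
In a group $\Gamma=\Z\times H$, we call the first coordinate the \emph{height},
written $\hgt$, and we call $\{j\}\times H$ the \emph{level} $j$. We put $h=|H|$.

\begin{claim}\label{model}
There are $\Gamma=\Z\times H$, a homomorphism $\pi:\Gamma\to G$ injective on $H$,
and a $\sqrt m$-robust generating set $R$ of $\Gamma$ with the following
properties. The map $\pi$ sends $R$ injectively into $\supp(T)$, and
$|R|=(1-o(1))t$. The heights in $R$ lie in $[-M,M]$ with $Mh=\Ot(t)$. Finally,
$|\pi(\Gamma)|\ge mt/\Ot(1)$.
\end{claim}

Let $s=\lfloor m/\log^2t\rfloor$ and $l=\lfloor s/(20\log t)\rfloor$. By Lemma
\ref{rob}, there is a $2s$-robust set $R_0\subset\supp(T)$ of size $(1-o(1))t$.
Put $K=\langle R_0\rangle$ and apply Lemma \ref{eh}. If $B(U)=K$, then Lemma
\ref{grow} gives $N\ge(k-s)|K|>F$. So the $s$-robust set $R_1=R_0\setminus U$ and
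the set $D=R_1\cup\{0\}$ satisfy $lD\ne K$ and $|lD|\le2mt$. By \eqref{kn},
$|K|\ge mt/\Ot(1)$.

Lemma \ref{tv} applies with $j=\lfloor l/(4C)\rfloor$. As $0\in D$, we have
$jD\subset2CQ$, so $Q$ generates $K$. A translate of $4CQ$ lies in $lD$, so
$4CQ\ne K$. Hence $L\ge1$, $K\ne H$, and the map $\pi(a,y)=ag+y$ is injective on
$[-4CL,4CL]\times H$. Lift $x\in R_1$ to an element of height $a$ with
$|a|\le2CL$. For $i\le j$ we have $ix\in2CQ$, so injectivity and induction on $i$
give $|ia|\le2CL$. Thus $|a|\le M:=\lfloor2CL/j\rfloor$, and
$Mh\le C|Q|/j=\Ot(t)$.

By Lemma \ref{rob}, the lifted set has a $\sqrt m$-robust subset $R$ which omits
fewer than $s$ elements. So $\pi(R)$ still generates $K$, and $R\not\subset H$.
We have $\langle R\rangle=\Z\gamma\oplus(\langle R\rangle\cap H)$, where $\gamma$
has least positive height. Take this group as $\Gamma$. Neither $h$ nor the
absolute heights increase, and the claim is proved.

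\medskip
Two levels have the same image under $\pi$ or disjoint images, according as they
are congruent modulo $[\pi(\Gamma):\pi(H)]$ or not. So for an interval $I$,
either $\pi$ is injective on $I\times H$ or $\pi(I\times H)=\pi(\Gamma)$. As in
the work of Szemer\'edi and Vu \cite{SV}, we now build a progression from a few
terms and then extend it. Put $M_1=\lceil M\log t\rceil$.

\begin{claim}\label{cover}
There are $U\subset R$ with $|U|=\Ot(1)$ and an interval $I$ with $|I|\ge M_1$
such that $I\times H\subset B(U)$.
\end{claim}

Let $Z$ consist of $\lfloor\sqrt m/2\rfloor$ elements of $R$ of largest absolute
height, and let $w$ be the least of these absolute heights. The set
$R\setminus Z$ generates $\Gamma$ and lies in $[-w,w]\times H$. So $w\ge1$ and
$M/w=\Ot(1)$. For $a\in Z$ and $b\in R\setminus Z$, one of $a\pm b$ has absolute
height in $[w,2M]$. So there are a sign and an element $g$ with
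$w\le|\hgt g|\le2M$ such that $g=a\pm b$ for at least $\sqrt m/\Ot(1)$ pairs.
These pairs are disjoint.

The group $\Gamma/\langle g\rangle$ has order $\Ot(t)$, and each class contains
at most three elements of $R\setminus Z$. By Lemma \ref{eh}, there is
$U_0\subset R\setminus Z$ with $|U_0|=\Ot(1)$ and
$B(U_0)+\langle g\rangle=\Gamma$. Form $U$ by adding
$v=\lceil(M_1+2|U_0|M)/w\rceil$ of the pairs, chosen disjoint from $U_0$. Then
$B(U)$ contains a translate of $B(U_0)+[0,v]g$. The latter set contains every
level between $0$ and $v\hgt g$ at distance at least $|U_0|M$ from both. The
claim follows.

\medskip
Put $E=2|U|M_1$, so that $Eh=\Ot(t)$. For a sequence $W$ over $\Gamma$, let
$\tau_j^-(W)$ and $\tau_j^+(W)$ be the least and the greatest height in $B_j(W)$.
Put $J_j(W)=[\tau_j^-(W)+E,\tau_j^+(W)-E]$. If $U\mid W$, $j\ge|U|$, and all
heights in $W$ lie in $[-M_1,M_1]$, then
\begin{equation}\label{int}
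J_j(W)\times H\subset B_j(W).
\end{equation}
To see this, extend $I\times H$ upwards, one term at a time, using the $j-|U|$
highest positive terms of $WU^{-1}$, or all of them if there are fewer. No gap
arises, and these terms have total height at least $\tau_j^+(W)-|U|M_1$.
Separately, extend $I\times H$ downwards in the same way.

\begin{claim}\label{lift}
The sequence $T$ can be lifted to $\Gamma$, with equal terms having equal lifts,
so that the following holds. Denote the lift again by $T$, put
$\tau^\pm=\tau_k^\pm(T)$, and call a level \emph{full} if it lies in $B_k(T)$.
\begin{itemize}
\item[(a)] All levels in $[\tau^-+E,\tau^+-E]$ are full.
\item[(b)] If $v$ consecutive levels are full, and $B_k(T)$ has $b$ points in one
level adjacent to them, then $N\ge vh+b$.
\item[(c)] $h\le(\frac12+o(1))t$.
\end{itemize}
\end{claim}

Let $j=\lfloor0.99m\rfloor$ and $J=J_j(R)$. Let $R$ have $p$ elements of positive
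height and $q$ of negative height. Then $p+q+h\ge(1-o(1))t$, and
$p+q\ge(\frac12-o(1))t$ by Claim \ref{sub}. Any $p$ distinct elements of positive
height have total height at least
\begin{equation}\label{tri}
\sum_{i=1}^p\lceil i/h\rceil\ge\frac{p(p+h)}{2h}.
\end{equation}
Since $\min(j,p)\ge(2j/t)\min(t/2,p)$, it follows that
\[
h\bigl(\tau_j^+(R)-\tau_j^-(R)\bigr)\ge
\frac jt\Bigl[\min(\tfrac t2,p)(p+h)+\min(\tfrac t2,q)(q+h)\Bigr].
\]
If $p,q\le t/2$, the bracket is at least $(p+q)(\frac{p+q}2+h)$. If, say,
$p>t/2$, it is at least $t(t-q)/2+q^2-o(t^2)$. Both quantities are at least
$(\frac38-o(1))t^2$. So $h|J|\ge mt/3$, and in particular $|J|>M$.

If $\pi(J\times H)=\pi(\Gamma)$, then Lemma \ref{grow} applied to $\pi(R)$ gives
$N\ge(k-j)|\pi(\Gamma)|>F$. So $\pi$ is injective on $J\times H$. For
$x\in\supp(T)\setminus\pi(R)$, the set $\pi(J\times H)$ meets its translate by
$x$, by \eqref{short}. So $x$ has a lift of absolute height less than $|J|$. These
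lifts and $R$ define the lift of $T$. The original $\sigma(T)$ lies in
$\pi(\Gamma)$, so the full levels do not cover $\pi(\Gamma)$. This gives (b).

Part (c) follows from \eqref{short} and \eqref{int}, since
$\tau_m^+(R)-\tau_m^-(R)\ge\min(m,p+q)=(1-o(1))m$.

Call a term \emph{tall} if its absolute height exceeds $M_1$. There are fewer
than $m/200$ tall terms. Otherwise, using $\lceil m/200\rceil$ of them, we could
extend $J$ to at least $mM_1/200$ consecutive full levels. As $Mh\ge t/4$, this
would contradict \eqref{short}. Let $T'$ consist of the terms that are not tall.
For every subsequence $W$ of tall terms, \eqref{int} shows that the levels in
$J_{k-|W|}(T')+\hgt\sigma(W)$ are full. This interval contains
$J+\hgt\sigma(W)$. So two such intervals overlap when the sequences $W$ differ
by one term, and their union is an interval. It contains $\tau^-+E$ and
$\tau^+-E$, which gives (a).

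\subsection{The case $k>t^{1/20}$: the exact count}

We now work in $\Gamma$, where $T$ is still $k$-admissible. The number $N$ keeps
its original meaning. Let $A_i$ and $T_i$ be the parts of
$A=\supp(T)\cup\{0\}$ and of $T$ in level $i$. By Claim \ref{lift},
\begin{equation}\label{range}
h(\tau^+-\tau^-+1)\le F+\Ot(t).
\end{equation}
The level of $\sigma(T)$ is not full. Reversing the sign of the height if
necessary, we may assume that $\hgt\sigma(T)>\tau^+-E$. Let $p$ now denote the
number of terms of $T$ of positive height, and put $w=t-|A_0|-|A_1|$.

We shall reach the contradiction $N\ge F$ in each of three cases. We use that two
subsets of $H$, each with more than $h/2$ elements, add up to $H$. We also use
the following consequences of the definition of $F$:
\begin{equation}\label{F}
F\le k(t-k)+1\ \ (t\ge2k),\qquad F\le\tfrac{kt}2\ \ (t<2k),\qquad
F\le\tfrac{(k+1)t}2-1\ \ (t\le2k+1).
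\end{equation}

\medskip
{\bf Case 1.} $p\le k$.

Here $\tau^+$ is the total height of the positive terms. So the negative terms
have total absolute height less than $E$, and by \eqref{tri} they take $o(t)$
values. The sum of $T_0$ is the sum of fewer than $h$ of its terms. Admissibility
therefore gives $k<p+E+h=p+\Ot(t)$.

Let $x$ be the number of values of positive height, so that $x+h\ge(1-o(1))t$. By
\eqref{tri} and \eqref{range},
\[
\tfrac12x(x+h)+p-x\le h\tau^+\le p+\tfrac14t^2+\Ot(t).
\]
Together with Claim \ref{lift}(c), this shows that $x$ and $h$ are both
$(\frac12+o(1))t$. Since $x\le p\le\tau^+$, the second inequality shows the same
for $p$ and $\tau^+$. Hence $w=o(t)$, both $A_0$ and $A_1$ have $h-o(h)$
elements, and $E=\Ot(1)$. By Lemma \ref{dense}, $B_2(T_0)=H$.

Let $\delta\in[1,E]$. From the positive terms omit any $\delta$ terms of height
$1$, and add any element of $A_0$. By \eqref{seq}, this fills the level
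$\tau^+-\delta$. So $\sigma(T)$ has height $\tau^+$, there are no negative terms,
and $\tau^-=0$. Since $B_2(T_0)=H$, the levels in $[0,E]$ are full. For the same
reason $p\ge k-1$, because the level $\tau^+$ is not full.

Thus all levels in $[0,\tau^+-1]$ are full, and $\tau^+\ge p+w$. Counting the top
level too, we get
\[
N\ge h(k-1+w)+a,
\]
where $a=h+1$ if $p=k$ and $a=|A_0|$ if $p=k-1$. From $t\le|A_0|+p$ we get
$h\ge t-k$ and $a\ge t-k+1$. So $N\ge k(t-k)+1$. From $a\ge t-h-w$ and
$2h\ge t-w$ we get $N\ge(t-w)(k+w)/2\ge kt/2$. Now \eqref{F} gives $N\ge F$.

\medskip
{\bf Case 2.} $p>k$ and $h\ge0.3t$.

Let $w'\ge w$ be the number of terms outside the levels $0$ and $1$. Then
$\tau^+-\tau^-\ge k+\min(k,w')$, so \eqref{range} gives
\[
(h-1)(k+\min(k,w'))\le(\tfrac12+o(1))mt .
\]
It follows first that $w'\le(\frac23+o(1))m$. We also have $2h\ge t-w'$ and
$(t-w')(m+w')\ge mt+w't/7$. Therefore $w'=o(m)$, $k=(1+o(1))m$ and
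$h=(\frac12+o(1))t$. Again $A_0$ and $A_1$ have $h-o(h)$ elements,
$B_2(T_0)=H$ and $E=\Ot(1)$.

The $k$ highest terms include $(1-o(1))k$ terms of $T_1$, but not all of $T_1$.
As in Case 1, the levels $\tau^+-\delta$ with $\delta\in[1,E]$ are full. So are
the levels $\tau^-+\delta$ with $\delta\in[0,E]$: use all negative terms,
$\delta$ terms of $T_1$, and $B_2(T_0)$. By \eqref{seq}, $B_k(T)$ has at least
$|A_1|-1\ge t-h-w-1$ points in the top level. With $u=2h-|A_0|-|A_1|=2h-t+w$, we
obtain
\[
N\ge h(k-1+w)+t-w-1=\frac{(k+1)t}2-1+\frac{w(t-k-1-w)}2+\frac{u(k-1+w)}2 .
\]
By \eqref{F} we may assume that $t\ge2k+2$. If $u+w\ge2$, the right side exceeds
$(k+1)(t+1)/2$. If $(u,w)=(0,1)$, then $t$ is odd, and the right side is
$(k+1)\frac{t+1}2-1+\frac{t-2k-3}2\ge F$.

There remains $w=0$ and $u\le1$. Then $h=\lceil t/2\rceil$,
$|A_1|\ge\lfloor t/2\rfloor>k$ and $N\ge hk+|\Sigma_k(A_1)|$. By Lemma \ref{ggh}
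and \eqref{seq}, $|\Sigma_k(A_1)|\ge h-1$. Equality requires either
$|A_1|=k+1=h-1$, or that $|A_1|=k+2$ and $h$ is a power of $2$. In both
situations $\varepsilon=1$. So $N\ge F$.

\medskip
{\bf Case 3.} $p>k$ and $h<0.3t$.

Split $0^{k+1}T$ into two \emph{sides}. The upper side consists of the terms of
height at least $1$, and their \emph{depth} is the height minus $1$. The lower
side consists of the other terms, and their depth is the absolute height. Each
side has more than $k$ terms.

Put $f(y)=\max(0,\lfloor y/h\rfloor)$ and $\Psi(x)=h\sum_{y<x}f(y)$. Then
$\Psi(x)=0$ for $x\le h$. If $\rho\in[0,h-1]$ is the residue of $x$ modulo $h$,
then
\begin{equation}\label{psi}
\Psi(x)=\frac{x(x-h)+\rho(h-\rho)}2\quad(x\ge0),\qquad
\Psi(x)\le\binom x2-\binom h2\quad(x\ge h).
\end{equation}

Consider a side with $x$ distinct values and with depths
$\ell_1\ge\ell_2\ge\cdots$, and put $z=x-k$. Since $x\le(\ell_i+1)h+i-1$, we have
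$\ell_i\ge f(x-i)$. So
\[
\Delta:=h\sum_{i=1}^k\bigl(\ell_i-f(x-i)\bigr)
=h\sum_{i=1}^k\ell_i-\Psi(x)+\Psi(z)
\]
is a nonnegative multiple of $h$. More precisely, suppose that $j\le k$ and that
$A$ misses $u$ points of depth at most $\ell_j$ on this side. Then
$\ell_i\ge f(x+u-i)$ for $i\le j$, and therefore
\begin{equation}\label{miss}
\Delta\ge h\sum_{v=0}^{u-1}\bigl(f(x+v)-f(x+v-j)\bigr).
\end{equation}

Number the sides so that $x_1=t/2+d$ and $x_2=t/2-d$ with $d\ge0$. Put
$e=t-2k-2$, so that $z_1=1+e/2+d$ and $z_2=1+e/2-d$. Let
$\varrho=\frac12\sum_{i=1}^2\rho_i(h-\rho_i)$, where $\rho_i$ is the residue of
$x_i$. Then $h(\tau^+-\tau^-+1)=V+\Delta_1+\Delta_2$, where
\begin{equation}\label{V}
\begin{split}
V&=h+h\sum_{i=1}^k\bigl(1+f(x_1-i)+f(x_2-i)\bigr)\\
&=\frac{t^2}4-\frac{he}2+d^2+\varrho-\Psi(z_1)-\Psi(z_2).
\end{split}
\end{equation}
The inequality $\Psi(z)\le z(z-1)/2$ holds for all integers $z$. It gives, for
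any positive integer $k$ in \eqref{V},
\begin{equation}\label{V2}
V\ge\frac{(k+1)t}2+\frac{e(k-h)}2 .
\end{equation}

The summands in \eqref{V} are nonincreasing. If $k<t/3$, then \eqref{V2} with
$\lceil t/3\rceil$ in place of $k$ therefore gives
$V\ge(\frac12+\frac1{60}-o(1))kt$, contrary to \eqref{range}. So $k\ge t/3$, and
now \eqref{range} and \eqref{V2} give $e\le\Ot(1)$. It follows that
$F\le t^2/4-he/2+\Ot(t)$ and $\Psi(z_1)+\Psi(z_2)\le d^2/2+\Ot(t)$. Comparing
\eqref{range} with \eqref{V}, we get $d^2/2+\Delta_1+\Delta_2=\Ot(t)$. Thus, on
both sides,
\begin{equation}\label{near}
k\ge(\tfrac12-o(1))t,\qquad x=(\tfrac12+o(1))t,\qquad z\le\Ot(\sqrt t),\qquad
\Delta=\Ot(t).
\end{equation}
In particular $k,x\ge h$. So by \eqref{miss} with $j=k$, the set $A$ misses at
most $\Delta/h$ points of depth $0$ on each side.

\begin{claim}\label{inner}
Either $N\ge V$, or all levels strictly between $\tau^-$ and $\tau^+$ are full.
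\end{claim}

On a given side, let $W$ consist of $k$ deepest terms. Then $\sigma(W)$ lies in
the \emph{end level} of this side, namely $\tau^+$ or $\tau^-$. We need only
consider the levels at distance $\delta\in[1,E]$ from it.

Suppose that $h\ge t^{0.8}$. Then $E=o(h)$, and $A_0$ and $A_1$ have $h-o(h)$
elements. The number $j$ of terms of depth $0$ in $W$ is at least
$h-z-\Delta/h\ge h/2$. Replace these terms by any $j-\delta$ terms of depth $0$
from this side and any $\delta$ terms of depth $0$ from the other side. By
\eqref{seq}, this fills the level at distance $\delta$.

Suppose that $h<t^{0.8}$. Put $b=\lceil t^{0.9}/h\rceil$ and $\theta=\ell_k$. Then
$\theta<b$, since otherwise each of the last $\lfloor t^{0.9}/4\rfloor$ indices
$i\le k$ would contribute at least $t^{0.9}/2$ to $\Delta$. Let $A$ miss $u$
points of depth less than $2b$ on this side. By \eqref{miss} with
$j=\lfloor t/4\rfloor$, we have $\Delta\ge ut/5$. So $u=\Ot(1)$ on both sides.

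Extend the depth function of the given side to the other side by negative
values. Then $W$ contains every term of depth greater than $\theta$ and no term
of depth less than $\theta$. Let $y\in\Gamma$ be such that subtracting $y$ lowers
the depth by an amount in $[b,2b]$. There are at least
$(b-1)h-\Ot(1)\ge t^{0.9}/2$ disjoint pairs $(a,a-y)$ in $A$ with $a$ of depth in
$[\theta+1,\theta+b-1]$. For each of them, $a$ occurs in $W$ and $a-y$ does not.
Any point at distance $\delta\in[b,E]$ is obtained from $\sigma(W)$ by
subtracting at most $E/b=\Ot(t^{0.1})$ such elements $y$. The corresponding
exchanges can be chosen disjoint. So all levels in $[\tau^-+b,\tau^+-b]$ are
full.

If $u\ge1$ on some side, then $N\ge V+t/5-2bh\ge V$. Otherwise, for
$\delta\in[1,b]$, exchange a term of $W$ of depth $\theta$ for an arbitrary point
of depth $\theta-\delta$. This fills the remaining levels and proves the claim.

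\medskip
We now examine the end levels. For each side, let $\lambda=0$ if $N\ge V$ or
$\Delta>0$. Otherwise let $\lambda$ be the number of points of its end level
that are missing from $B_k(T)$. Clearly $\lambda\le h-1$.

Suppose that $\Delta=0$ and $z<h$. Then $W$ has exactly $h-z$ terms of depth $0$.
The side has more than $h-z$ such terms, and they take all $h$ possible values.
By \eqref{seq}, $\lambda\le1$. If $z\le1$, then $\lambda=0$: take $h-z+1$ terms
of depth $0$ which include all values, and delete one. On the lower side we have
$\lambda=0$ as well, using one arbitrary element of $A_0$ together with zeros.
Note that $z\le1$ implies $\lambda=0$ in every case, since $h\le z\le1$ forces
$h=1$.

If $\Delta>0$, then $\Delta\ge h$, so the end level of that side may be left
uncounted. Hence Claims \ref{lift}(b) and \ref{inner} give
\[
N\ge V-\lambda_1-\lambda_2\quad\text{if }\lambda_1\lambda_2=0,
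\qquad N\ge V-2h\quad\text{always}.
\]
If $h\le z_1$, then $h=o(t)$ by \eqref{near}. If $h>z_1$, then
$\lambda_1+\lambda_2\le1$. In both cases $N\ge V-o(t)$.

\emph{Suppose that $e\ge2$.} We have $k-h\ge(0.2-o(1))t$ and $k+1<t/2$. By
\eqref{V2}, $N>(k+1)t/2$, and $N>(k+1)(t+1)/2$ if $e\ge3$. As $e\equiv t\pmod2$,
this gives $N\ge F$.

If $e\le1$, then $z_2\le1$, so $\Psi(z_2)=\lambda_2=0$. With
$\Lambda=\Psi(z_1)+\lambda_1$, we get
\begin{equation}\label{last}
N\ge\frac{t^2}4-\frac{he}2+d^2+\varrho-\Lambda .
\end{equation}
Here $\Lambda=0$ if $z_1\le1$, and $\Lambda\le1$ if $z_1<h$. If $z_1\ge h$, then
$\Lambda\le\binom{z_1}2-\binom{h-1}2$ by \eqref{psi}. In particular
$\Lambda\le\binom{z_1}2$ whenever $z_1\ge1$.

\emph{Suppose that $e\le0$.} Then $z_1\le\lfloor d\rfloor+1$, so $\Lambda\le d^2$.
Thus $N\ge t^2/4-e/2=k+1+t(t-2)/4$. Since $N$ is an integer, $N\ge F$.

\emph{Suppose that $e=1$.} Then $F=(t^2-5)/4$, the integer $2d$ is odd, and
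$z_1=d+3/2$. Hence
\[
d^2-\binom{z_1}2=\frac{(d-1)^2}2-\frac78\ge-\frac34 .
\]
If $\varrho\ge(h-1)/2$, then \eqref{last} gives $N\ge F$. Otherwise $h>1$, and $h$
divides both $x_1$ and $x_2$. So $h$ divides $2d$, whence $h\ge3$ and $d\ge h/2$.
If $z_1\ge h$, then \eqref{last} gives $N\ge F$ because
$\binom{h-1}2\ge(h-1)/2$. If $z_1<h$, it gives $N\ge t^2/4-h/2+h^2/4-1>F$.

Every case is now contradictory, and Theorem \ref{main} follows. \qed

\section{Proof of Theorem \ref{two}}

Suppose that $N<4t/3-1$, and use the notation of Section \ref{small} with $k=2$.
Only alternative (c) of Claim \ref{step} is possible, so
$|K|\le(\frac43+o(1))t$. A term of $S^*$ outside $K$ would give $N\ge2t-o(t)$. So
$S^*$ is a sequence over $K$, and $K\setminus\Sigma_2(S^*)$ contains
$\sigma(S^*)$.

For any $y$ in this set, the at least $2t-|K|\ge(\frac12-o(1))|K|$ elements $a$
of $A\cap(y-A)$ satisfy $2a=y$. So the doubling map takes at most two values on
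$K$, and $y$ is one of them. One of its values lies in $\Sigma_2(S^*)$, because
$S^*$ has a repeated term. Hence there are exactly two values, $y$ is unique, and
$2t-|K|\le|K|/2$. This gives $N=|K|-1\ge4t/3-1$, a contradiction.

For sharpness, let $G=\Z_4\times\Z_2^r$ with $r\ge2$, and put $c=(3,0)$. Let $A$
consist of $c$, the elements $(1,y)$ with $y\ne0$, and all elements of order at
most $2$. Then $t=|A|=3\cdot2^r$. The sequence $S=A\,c^{2^r+2}$ has length $n+2$
and sum $0$, and no two of its terms add up to $0$. So
$\Sigma_n(S)=-\Sigma_2(S)\subset G\setminus\{0\}$, a set of size $4t/3-1$. \qed

\end{document}
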